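\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\conv{conv}

\begin{document}

\title{Counting the facets of chambers in the Kunz fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical semigroups of multiplicity $m$ are parametrized by integer points of the Kunz cone $\cC_m$, and the faces of $\cC_m$ with $k$ prescribed atoms are organized by a Kunz fan. We determine the values of $k$ for which the chambers of Kunz fans have boundedly many facets. If $k=3$, every chamber has at most four, as Brower, McDonough, and O'Neill conjectured. If $k\ge4$, then for every large $m$ some chamber has at least a constant times $(\log m)^{k-3}$ facets, while none has more than a fixed power of $\log m$. It follows that the Sturmfels--Thomas conjecture on Gr\"obner cones fails for toric ideals in five variables. The same construction shows that every pointed rational polyhedral cone is linearly isomorphic to a face of $\cC_m$ for all large $m$.
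\end{abstract}

\maketitle

\section{Introduction}

Numerical semigroups, the submonoids of $\ZZ_{\ge0}$ with finite complement, can be sorted by their smallest positive element $m$. Those with a given $m$ correspond to integer points of the Kunz cone $\cC_m\subseteq\RR^{m-1}$, and the face containing such a point records much of the algebra of the semigroup~\cite{wilf,groupcone,kunz}. To reach the faces relevant to semigroups with $k+1$ generators, Brower, McDonough, and O'Neill~\cite{bmo} attached a fan $\cG(m;A)$ in $\RR^k$ to each generating set $A\subseteq\ZZ_m\setminus\{0\}$ of size $k$. They described each of its chambers by one inequality per outer Betti element, and gave an algorithm that walks from chamber to chamber across facets.

Many of these inequalities can be redundant. Let $\phi_k(m)$ denote the largest number of facets of a chamber of $\cG(m;A)$ with $|A|=k$. It is proved in~\cite[Corollary~6.5]{bmo} that $\phi_3(m)\le6$, and conjectured there that $\phi_3(m)\le4$. The same paper asks whether the Gr\"obner cones of lattice ideals, of which these chambers are examples, have a number of facets bounded in terms of the rank of the lattice.

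For toric ideals, such a bound was conjectured by Sturmfels and Thomas~\cite[Conjecture~6.1]{st}. Ho\c sten and Maclagan~\cite{hm} found rank~3 examples with five and six facets. Ho\c sten, Maclagan, and Sturmfels~\cite{hms} then related the conjecture to a problem on lattice polygons, whose solution by Hall~\cite{hall} shows that no bound in terms of the rank alone exists. These counterexamples use one variable for each lattice point of a growing polygon, so they do not address Kunz fans, or any setting with a fixed number of variables. In that setting, B\'ar\'any and Scarf~\cite{bs} studied the analogous cones for generic real matrices. They observed experimentally that few inequalities are needed, and proved that three or four suffice for $4\times3$ matrices.

This paper has two goals: (i)~to decide for which $k$ the function $\phi_k$ is bounded; and (ii)~to determine which cones occur as faces of $\cC_m$. For the first, we prove the conjectured and sharp bound $\phi_3(m)\le4$ (Theorem~\ref{t:four}), and show that for each $k\ge4$ there are constants $c_k,c_k'>0$ with
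\[
c_k(\log m)^{k-3}\le\phi_k(m)\le(\log m)^{c_k'}
\]
for all large $m$ (Theorems~\ref{t:lower} and~\ref{t:upper}). Thus $\phi_k$ is bounded exactly when $k\le3$, and \cite[Question~6.7]{bmo} has a negative answer even for lattices of finite index in $\ZZ^4$. The Sturmfels--Thomas conjecture likewise fails for $1\times5$ matrices (Corollary~\ref{c:toric}). We do not determine the exact exponent of $\log m$.

For the second goal, we show that every pointed rational polyhedral cone occurs as a face of $\cC_m$ once $m$ is large (Theorem~\ref{t:universal}). This answers \cite[Question~6.16]{bmo}, which asks for the cones over cross polytopes. Both this result and the lower bound come from Theorem~\ref{t:realize}, which builds an explicit chamber from the lattice points in a product of two simplices.

\section{Background}

This section fixes notation and translates the chambers of Kunz fans into the language of lattices. We refer to~\cite{bmo} for Kunz nilsemigroups and to~\cite{sturmfels} for Gr\"obner fans. For $x\in\RR^k$, we write $x=x^+-x^-$ with $x^\pm\ge0$ of disjoint support, and we set $|x|=\sum_i|x_i|$ and $\|x\|=\max_i|x_i|$. Vectors are compared coordinatewise.

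Fix a lattice $L\subseteq\ZZ^k$ of finite index $m$, and a weight $w\in\RR_{>0}^k$. A vector $u\in\ZZ_{\ge0}^k$ is \emph{$w$-minimal} if it minimizes $w$ on $(u+L)\cap\ZZ_{\ge0}^k$. We call $w$ \emph{generic} if each coset $u+L$ contains only one $w$-minimal vector, which we denote $\nu(u)$. In this case the $w$-minimal vectors form a \emph{staircase} $\Gamma$, which is closed under passing to smaller non-negative vectors. Since $me_i\in L$, minimal vectors have entries less than $m$. Hence generic weights are dense, and for any $w$, the staircase of a generic weight close enough to $w$ consists of $w$-minimal vectors.

Given a staircase $\Gamma$, let
\[
K(\Gamma)=\operatorname{cone}\{\ell\in L:\ell^-\in\Gamma\},
\]
and let $C(\Gamma)$ be the dual cone. The cones $C(\Gamma)$ are the maximal cones in the Gr\"obner fan of the lattice ideal $I_L$. Note that $K(\Gamma)$ contains $\RR_{\ge0}^k$ and every vector $u-\nu(u)$. A \emph{Betti vector} of $\Gamma$ is a vector $b-\nu(b)$, where $b$ is a minimal element of $\ZZ_{\ge0}^k\setminus\Gamma$. It is \emph{irredundant} if it spans an extreme ray of $K(\Gamma)$.

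\begin{lemma}\label{l:betti}
Each Betti vector $g=b-\nu(b)$ has $g^+=b$ and $g^-=\nu(b)$. The Betti vectors generate $K(\Gamma)$, no two lie on the same ray, and the irredundant ones are in bijection with the facets of $C(\Gamma)$.
\end{lemma}

\begin{proof}
If $b$ and $\nu(b)$ both had positive $i$-th entry, then $b-e_i$ and $\nu(b)-e_i$ would be distinct elements of $\Gamma$ in one coset. This proves the first claim. If $\ell\in L$ and $\ell^-\in\Gamma$, then $\ell=\ell^+-\nu(\ell^+)$. From any non-negative $u\notin\Gamma$ we can subtract a Betti vector and obtain a non-negative vector of smaller weight, so by induction $u-\nu(u)$ is a sum of Betti vectors. Distinct Betti vectors have incomparable positive parts, so they span distinct rays. Finally, $K(\Gamma)$ is full dimensional, and it is pointed because $w$ is positive on each Betti vector.
\end{proof}

The \emph{Kunz cone} $\cC_m$ consists of the non-negative vectors $(y_a)_{a\in\ZZ_m}$ with $y_0=0$ and $y_a+y_b\ge y_{a+b}$ for all $a,b$. Suppose no coordinate other than $y_0$ vanishes on a face $F$. The \emph{Kunz nilsemigroup} of $F$ is then $\ZZ_m\cup\{\infty\}$, where the sum of $a$ and $b$ is $a+b$ if $y_a+y_b=y_{a+b}$ on $F$, and is $\infty$ otherwise.

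Let $A=\{p_1,\ldots,p_k\}\subseteq\ZZ_m\setminus\{0\}$ generate $\ZZ_m$, and take
\[
L=\{z\in\ZZ^k:z_1p_1+\cdots+z_kp_k=0\text{ in }\ZZ_m\}.
\]
The chambers of the \emph{Kunz fan} $\cG(m;A)$ are the projections, onto the coordinates in $A$, of the $k$-dimensional faces of $\cC_m$ whose nilsemigroup has atom set $A$. A weight $w\in\RR_{>0}^k$ lies in some chamber if and only if each $e_i$ is $w$-minimal~\cite[Theorem~3.8]{bmo}. The next lemma is essentially \cite[Theorem~4.8 and Remark~5.7]{bmo}; in it, the positive parts of the Betti vectors are the outer Betti elements of that paper.

\begin{lemma}\label{l:kunz}
The chambers of $\cG(m;A)$ are the cones $C(\Gamma)$ with $e_1,\ldots,e_k\in\Gamma$. Each is linearly isomorphic to a face of $\cC_m$.
\end{lemma}

\begin{proof}
Suppose $e_1,\ldots,e_k\in\Gamma$, and let $u_a\in\Gamma$ represent $a\in\ZZ_m$. Let $F\subseteq\cC_m$ be the face on which $y_a+y_b=y_{a+b}$ whenever $u_a+u_b=u_{a+b}$. If $x\in C(\Gamma)$, then $(x\cdot u_a)_a\in F$. Conversely, let $y\in F$ and $x=(y_{p_1},\ldots,y_{p_k})$. Induction gives $y_a=x\cdot u_a$, and subadditivity gives $x\cdot u\ge y_a$ for every $u\ge0$ in the class $a$, so $x\in C(\Gamma)$. Thus $F$ projects isomorphically onto $C(\Gamma)$. As $C(\Gamma)$ is full dimensional, no further equality $y_a+y_b=y_{a+b}$ holds on $F$, so the atom set is $A$. Every chamber arises this way, since it has a generic interior point.
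\end{proof}

\section{Chambers with three atoms}

Throughout this section, fix a staircase $\Gamma$ of a finite index lattice $L\subseteq\ZZ^3$. Let $a_i=(a_{i1},a_{i2},a_{i3})$ be the Betti vector whose positive part is a multiple of $e_i$. Then $a_{ij}\le0$ for $j\ne i$, and $ce_i\in\Gamma$ if and only if $0\le c<a_{ii}$.

Our bound is the counterpart for lattices of the theorem of B\'ar\'any and Scarf~\cite{bs}. Their genericity hypothesis fails here, since $L$ contains nonzero vectors with zero entries. Rather than perturb $L$, we argue directly from the following observation. If $g$ is irredundant and $g'$ is any other Betti vector, then
\begin{equation}\label{e:diff}
(g-g')^-\notin\Gamma,
\end{equation}
as otherwise $g=g'+(g-g')$ would contradict extremality in $K(\Gamma)$.

\begin{example}\label{e:c4}
For $m=4$ and $A=\{1,2,3\}$, the staircase $\{0,e_1,e_2,e_3\}$ has Betti vectors
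\[
(2,-1,0),\quad(1,1,-1),\quad(0,-1,2),\quad(-1,1,1),\quad(1,0,1),\quad(0,2,0).
\]
The first four are the vertices of a parallelogram in the plane $x_1+x_2+x_3=1$, and the last two are sums of these. So the chamber, which is $\cC_4$ itself, has four facets.
\end{example}

Part~(a) below is \cite[Theorem~6.4]{bmo}, with a shorter proof.

\begin{lemma}\label{l:three}
Suppose $b$ is an irredundant Betti vector and $b^+$ has support $\{1,2\}$.
\begin{enumerate}[(a)]
\item No other irredundant Betti vector has positive part with support $\{1,2\}$.
\item At least one of $a_1$ and $a_2$ is redundant.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $b'$ is a second such vector. After swapping $b$ and $b'$, we may assume $b_3\ge b_3'$. Then $(b-b')^-$ is at most $(b')^+$ and differs from it, so it lies in $\Gamma$. This contradicts~\eqref{e:diff} and proves~(a).

Now suppose $a_1$ and $a_2$ are both irredundant. Since $b^+$ is minimal outside $\Gamma$, we have $0<b_1<a_{11}$. If $b_3\ge a_{13}$, then $(b-a_1)^-=(a_{11}-b_1)e_1\in\Gamma$, contrary to~\eqref{e:diff}. Hence $b_3<a_{13}$, and so
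\[
(a_1-b)^-=(b_2-a_{12})e_2.
\]
Applying~\eqref{e:diff} with $g=a_1$ gives $b_2-a_{12}\ge a_{22}$. By symmetry, $b_1-a_{21}\ge a_{11}$. Thus $v=b-a_1-a_2$ has $v_1,v_2\ge0$ and $v_3\ge b_3$. It follows that $v^-\le b^-\in\Gamma$, so $v\in K(\Gamma)$. But then $b=a_1+a_2+v$ is redundant.
\end{proof}

\begin{thm}\label{t:four}
For every finite index lattice $L\subseteq\ZZ^3$, each cone $C(\Gamma)$ has at most four facets. In particular, $\phi_3(m)\le4$, and \cite[Conjecture~6.8]{bmo} holds.
\end{thm}

\begin{proof}
A Betti vector with three positive entries is interior to $\RR_{\ge0}^3\subseteq K(\Gamma)$, so it is redundant. Suppose exactly $r$ of $a_1,a_2,a_3$ are irredundant. By Lemma~\ref{l:three}, at most $3-\binom r2$ irredundant Betti vectors have two positive entries. The total is at most $r+3-\binom r2$, which equals $3,4,4,3$ for $r=0,1,2,3$.
\end{proof}

\section{Constructing chambers}

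Throughout this section, fix $n\ge2$ and let $k=n+2$. Constants in $O(\cdot)$ depend only on $k$, and $\bar f$ denotes the linear part of an affine function $f$.

The input to our construction is a product of two simplices in $\RR^n$, given by the barycentric coordinates of its factors and in general position with respect to $\ZZ^n$.

\begin{defn}\label{d:frame}
Let $R\ge4$. An \emph{$R$-frame} consists of affine functions $f_1,\ldots,f_k$ on $\RR^n$ and a partition of $\{1,\ldots,k\}$ into \emph{blocks} $P$ and $Q$, such that $\sum_{i\in P}f_i=\sum_{i\in Q}f_i=1$ and the following hold:
\begin{enumerate}[(F1)]
\item $|f_i(0)|\le R$ for all $i$, and $\|x\|/R\le\max_i|\bar f_i(x)|\le R\|x\|$ for all $x\in\RR^n$;
\item if $\mu\in\ZZ^n$ has $f_i(\mu)\ge-1/R$ for all $i$, then $f_i(\mu)\ge1/R$ for all $i$;
\item if $\lambda\in\ZZ^n\setminus\{0\}$ has $|\bar f_i(\lambda)|\le2$ for all $i$, then each block contains an index $i$ with $|\bar f_i(\lambda)|\ge1/R$; and
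\item the set $\Pi=\{\mu\in\ZZ^n:f_i(\mu)\ge0\text{ for all }i\}$ affinely spans $\RR^n$.
\end{enumerate}
The \emph{cone of the frame} is
\[
C_\Pi=\{(\psi,\tau):\psi\text{ is affine on }\RR^n,\ \tau\in\RR,\ 0\le\psi(\mu)\le\tau\text{ for all }\mu\in\Pi\}.
\]
\end{defn}

Write elements of $\RR^k=\RR^n\times\RR\times\RR$ as $z=(\lambda,j,h)$, and let $\omega(z)=2j+h$. Under the pairing $\bar\psi(\lambda)+\tau j+\psi(0)h$, the cone $C_\Pi$ is dual to the cone $K_\Pi$ generated by
\[
v_\mu=(\mu,0,1)\qquad\text{and}\qquad v_\mu'=(-\mu,1,-1)\qquad\text{for }\mu\in\Pi.
\]
These generators lie in the hyperplane $\omega=1$, in the two parallel layers $h=\pm1$. Hence $C_\Pi$ has exactly twice as many facets as $\conv(\Pi)$ has vertices.

\begin{example}\label{e:frame}
Take any product of two simplices of positive dimension whose lattice points affinely span $\RR^n$. Enlarge it slightly, so that it gains no lattice points and has none on its boundary. Then apply a generic linear map near the identity, so that no $\bar f_i$ vanishes on $\ZZ^n\setminus\{0\}$. The result is an $R$-frame for all large $R$, with the same set $\Pi$. For the unit square, $K_\Pi$ is the cone over a cube and $C_\Pi$ is the cone over an octahedron.
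\end{example}

\begin{thm}\label{t:realize}
There is a constant $c=c(k)$ such that for every $R$-frame and every integer $m\ge R^c$, the cone $C_\Pi$ is linearly isomorphic to a chamber of $\cG(m;A)$ for some $A$ with $|A|=k$.
\end{thm}

We will first build a real lattice with the desired behavior, and then approximate it by an integer lattice with quotient $\ZZ_m$. The approximation is a variant of that of Paz and Schnorr~\cite{ps}; rescaling one coordinate separately lets us prescribe $m$. Matrix norms below are operator norms for $|\cdot|$.

\begin{lemma}\label{l:cyclic}
Let $X\ge2$, and let $\Phi$ be a real $k\times k$ matrix such that $\Phi$ and $\Phi^{-1}$ have norm at most $X$. For every integer $m\ge X^{O(1)}$, there are a matrix $T$ within $1/X$ of the identity and a diagonal matrix $\Delta$ with diagonal entries at least $X$ such that $B=\Delta T\Phi$ is integral and $\ZZ^k/B\ZZ^k\cong\ZZ_m$.
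\end{lemma}

\begin{proof}
Let $\eta=1/(kX^2)$, and let $\Phi_1,\ldots,\Phi_k$ be the rows of $\Phi$. It suffices to find an integer matrix $B$ with cokernel $\ZZ_m$ and rows $b_i$, and numbers $N_i\ge X$, such that $\|b_i/N_i-\Phi_i\|\le\eta$. Indeed, we may then take $\Delta=\operatorname{diag}(N_i)$ and $T=\Delta^{-1}B\Phi^{-1}$. Note that any matrix entrywise within $\eta$ of $\Phi$ is invertible.

Let $Y=\lceil2/\eta\rceil$, and round $Y\Phi$ to an integer matrix $B_0$. Write $B_0=HV$, with $H$ in lower triangular Hermite normal form and $V$ unimodular. The entries of $H$, and hence those of $V=H^{-1}B_0$, are at most $X^{O(1)}$ in absolute value. Let $E$ have ones on the superdiagonal and zeros elsewhere, and let $Y'\le X^{O(1)}$ be an integer exceeding the absolute values of the entries of $EV$. Take $b_1,\ldots,b_{k-1}$ to be the first $k-1$ rows of $(Y'H+E)V$, and let $N_1=\cdots=N_{k-1}=YY'$. These rows satisfy the required estimate. Deleting the first column and last row of $Y'H+E$ leaves a unitriangular matrix, so some $b_*$ completes $b_1,\ldots,b_{k-1}$ to a basis of $\ZZ^k$.

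Write $\Phi_k=tb_*+\sum_{i<k}t_ib_i$. Up to sign, $t$ is the nonzero determinant of $b_1,\ldots,b_{k-1},\Phi_k$, so we may assume $0<t\le X^{O(1)}$. Set
\[
N_k=m/t\qquad\text{and}\qquad b_k=mb_*+\sum_{i<k}\lfloor N_kt_i\rfloor b_i.
\]
Then $B$ has cokernel $\ZZ_m$, and $\|b_k-N_k\Phi_k\|\le\sum_{i<k}\|b_i\|\le X^{O(1)}$. The remaining requirements follow once $m$ exceeds a suitable power of $X$.
\end{proof}

For the rest of the section, fix an $R$-frame. We first note that for some $1\le D\le R^{O(1)}$,
\begin{equation}\label{e:ball}
j\ge D\max(\|\lambda\|,|h|)\qquad\text{implies}\qquad(\lambda,j,h)\in K_\Pi.
\end{equation}
Indeed, by (F1) and (F4) there are affinely independent $\mu_0,\ldots,\mu_n\in\Pi$ with $\|\mu_i\|\le R(R+1)$. Cramer's rule gives $(\lambda,h)=\sum_it_i(\mu_i,1)$ with $\sum_i|t_i|\le D\max(\|\lambda\|,|h|)$. Then $(\lambda,j,h)$ is the sum of the vectors $t_iv_{\mu_i}$ with $t_i\ge0$, the vectors $|t_i|v_{\mu_i}'$ with $t_i<0$, and a non-negative multiple of $e=(0,1,0)=v_{\mu_0}+v_{\mu_0}'$.

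Now choose
\begin{gather*}
\beta=\frac1{3R},\qquad J=2DR(R+5),\qquad N=\lceil100kRJ/\beta\rceil,\\
\delta=N^{-n-1},\qquad\theta=(N^{-1},N^{-2},\ldots,N^{-n}).
\end{gather*}
Let $\chi_i=1$ for $i\in P$ and $\chi_i=-1$ for $i\in Q$, and let $k_i$ be the size of the block containing $i$. Define a linear map $\Phi:\RR^k\to\RR^k$ by
\[
(\Phi z)_i=\chi_i\big(\bar f_i(\lambda+j\theta)+hf_i(0)\big)+\delta\omega(z)/k_i.
\]
Writing $s_P$ and $s_Q$ for the coordinate sums over the two blocks, we have
\begin{equation}\label{e:sums}
s_P(\Phi z)=h+\delta\omega(z)\qquad\text{and}\qquad s_Q(\Phi z)=-h+\delta\omega(z).
\end{equation}
From $\Phi z$ we can recover $h$ and $j$ by~\eqref{e:sums}, and then $\lambda$ by (F1). Thus $\Phi$ and $\Phi^{-1}$ have norm at most some $X\le R^{O(1)}$, which we choose so that $\varepsilon=1/X\le\delta/4$.

Let $m\ge R^c$ with $c$ large enough for Lemma~\ref{l:cyclic} to apply, and let $L=B\ZZ^k$. We rescale coordinates by $\Delta^{-1}$, which does not affect signs or the coordinatewise order. After rescaling, $L=T\Phi\ZZ^k$, and the ambient lattice is a grid whose generating unit vectors have norm at most $\varepsilon$. Define the weight $w$ by $w(T\Phi z)=\omega(z)$. By~\eqref{e:sums}, $2\delta w(x)$ is the coordinate sum of $T^{-1}x$, so $w$ has positive entries. A grid vector $u\ge0$ is $w$-minimal if and only if no $z\in\ZZ^k$ satisfies
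\begin{equation}\label{e:improve}
\omega(z)<0\qquad\text{and}\qquad u+T\Phi z\ge0.
\end{equation}

\begin{lemma}\label{l:minimal}
Let $u\ge0$ be a grid vector.
\begin{enumerate}[(a)]
\item If $u$ is supported in one block and $|u|\le1$, then $u$ is $w$-minimal.
\item If $u$ is $w$-minimal, then
\[
\max(s_P(u),s_Q(u))<1+\beta\qquad\text{and}\qquad\min(s_P(u),s_Q(u))<\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), suppose $u$ is supported in $Q$; the other case is symmetric. Let $z$ satisfy~\eqref{e:improve}, and let $y=\Phi z$. The coordinate sum of $y$ is negative and $|(Ty)^-|\le1$, so
\[
(1-\varepsilon)|y|\le|Ty|\le\varepsilon|y|+2.
\]
Hence $|y|\le3$ and $|Ty-y|<\delta$, which gives $s_P(y)>-\delta$ and $s_Q(y)>-1-\delta$. Since $\omega(z)\le-1$, the first inequality and~\eqref{e:sums} force $h\ge1$. But then $s_Q(y)\le-1-\delta$, a contradiction.

For~(b), suppose one of the two bounds fails. Then some $h\in\{-1,0,1\}$ has
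\[
s_P(u)+h\ge\beta\qquad\text{and}\qquad s_Q(u)-h\ge\beta.
\]
Choose a real vector $0\le u'\le u$ that satisfies the same two inequalities and has both block sums at most $2$. Let $p$ be constant on each block, with $s_P(p)=s_P(u')+h-\beta/2$ and $s_Q(p)=s_Q(u')-h-\beta/2$. Every entry of $p$ is at least $\beta/(2k)$. By (F1) and a dimension count, $x\mapsto(\bar f_i(x))_i$ maps $\RR^n$ onto the subspace $s_P=s_Q=0$. So for some $x\in\RR^n$,
\[
p_i-u_i'=\chi_i\big(\bar f_i(x)+hf_i(0)\big)-\beta/(2k_i)\qquad\text{for all }i.
\]

Consider the $N^n$ smallest integers $j$ with $\delta(2j+h)\ge-\beta/2$. Each has $\delta(2j+h)\le-\beta/2+2/N<0$, and they represent all residues modulo $N^n$. If $j\equiv\sum_{i=1}^nd_iN^{i-1}$ with digits $0\le d_i<N$, then the fractional part of $j/N^i$ lies in $[d_i/N,(d_i+1)/N)$. We can therefore choose one of these $j$, and $\lambda\in\ZZ^n$, with $\|\lambda+j\theta-x\|\le1/N$. Then $z=(\lambda,j,h)$ has $\omega(z)<0$ and
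\[
\|\Phi z-(p-u')\|\le(R+2)/N\le\beta/(4k).
\]
So every entry of $u'+\Phi z$ is at least $\beta/(4k)$, and $|\Phi z|\le9$. As $9\varepsilon\le\beta/(4k)$, the vector $z$ satisfies~\eqref{e:improve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:realize}]
Choose a staircase $\Gamma$ of $L$ consisting of $w$-minimal vectors. We will show $K(\Gamma)=T\Phi K_\Pi$.

Let $g=T\Phi z$ be a Betti vector, where $z=(\lambda,j,h)\in\ZZ^k$, and let $y=\Phi z$. We claim $z\in K_\Pi$. The vector $g^-$ is $w$-minimal, so $\omega(z)\ge0$, and $g^+$ is within $\varepsilon$ of a $w$-minimal vector. Lemma~\ref{l:minimal}(b) gives $|g|\le3$, so $|g-y|\le4\varepsilon$. As $5\varepsilon\le\beta$, both $y^+$ and $y^-$ satisfy the bounds of Lemma~\ref{l:minimal}(b) with $2\beta$ in place of $\beta$. In particular $|y|<3$. Now~\eqref{e:sums} gives $|h|\le1$ and $\delta\omega(z)<2$, and $\omega(z)\ge0$ gives $j\ge0$. It follows that $|\bar f_i(\lambda+j\theta)|\le R+5$ for all $i$, so
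\[
\|\lambda\|\le R(R+5)+j/N.
\]
If $j\ge J$, then $z\in K_\Pi$ by~\eqref{e:ball}, because $N\ge2D$.

Suppose $0\le j<J$, and define $\tilde y_i=\chi_i(\bar f_i(\lambda)+hf_i(0))$. Then $s_P(\tilde y)=h$ and $s_Q(\tilde y)=-h$, and $|y-\tilde y|\le2kRJ/N\le\beta$. So $\tilde y^+$ and $\tilde y^-$ satisfy the bounds of Lemma~\ref{l:minimal}(b) with $3\beta=1/R$ in place of $\beta$. There are two cases.
\begin{itemize}
\item If $h=0$, then $\tilde y^+$ and $\tilde y^-$ have the same block sums. Hence $|\bar f_i(\lambda)|\le2$ for all $i$, and $|\bar f_i(\lambda)|<1/R$ throughout one block. By (F3), $\lambda=0$, so $z=je\in K_\Pi$.
\item If $h=\pm1$, let $\mu=h\lambda$, so that $h\tilde y_i=\chi_if_i(\mu)$. Since $s_P((h\tilde y)^+)\ge1$, we have $s_Q((h\tilde y)^+)<1/R$. Likewise $s_P((h\tilde y)^-)<1/R$. Thus $f_i(\mu)>-1/R$ for all $i$, and $\mu\in\Pi$ by (F2). If $h=1$, then $z=v_\mu+je$. If $h=-1$, then $\omega(z)\ge0$ gives $j\ge1$, and $z=v_\mu'+(j-1)e$.
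\end{itemize}
This proves the claim, so $K(\Gamma)\subseteq T\Phi K_\Pi$ by Lemma~\ref{l:betti}. In particular, $w$ is positive on $K(\Gamma)\setminus\{0\}$. As $u-\nu(u)\in K(\Gamma)$ for all $u$, every $w$-minimal vector lies in $\Gamma$.

For the reverse containment, let $z$ be $v_\mu$ or $v_\mu'$ with $\mu\in\Pi$. Then $(\Phi z)_i$ is within $(R+1)/N$ of $h\chi_if_i(\mu)$, and $f_i(\mu)\ge1/R$ by (F2). So $\Phi z$ is positive on one block and negative on the other, with block sums $1+\delta$ and $-1+\delta$. Applying $T$ moves it by at most $2\varepsilon$, which changes no signs. Hence $(T\Phi z)^-$ is supported in one block and has norm at most $1-\delta+2\varepsilon\le1$. It lies in $\Gamma$ by Lemma~\ref{l:minimal}(a), so $T\Phi z\in K(\Gamma)$.

We conclude that $C(\Gamma)$ is linearly isomorphic to $C_\Pi$. Lemma~\ref{l:minimal}(a) also shows that the unit vectors of the grid lie in $\Gamma$. Their classes in the quotient $\ZZ_m$ are therefore distinct and nonzero, and they form a generating set $A$. By Lemma~\ref{l:kunz}, $C(\Gamma)$ is a chamber of $\cG(m;A)$.
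\end{proof}

\section{Applications}

\subsection{Chambers with many facets}

We need a frame for which $\conv(\Pi)$ has many vertices. Following B\'ar\'any, Howe, and Lov\'asz~\cite{bhl}, we obtain these vertices from the units of a totally real number field.

\begin{thm}\label{t:lower}
For each $k\ge4$, there is $c_k>0$ such that $\phi_k(m)\ge c_k(\log m)^{k-3}$ for all sufficiently large $m$.
\end{thm}

\begin{proof}
Let $\cO$ be the ring of integers of a fixed totally real field of degree $n=k-2$. Identify $\cO$ with $\ZZ^n$, and extend its real embeddings $\sigma_1,\ldots,\sigma_n$ linearly to $\RR^n$. Let $M$ be a large integer and let $\eta=M^{-n}$. Define $g_i=\sigma_i-\eta$ for $i\le n$, and
\[
g_{n+1}=M+\tfrac12-\sigma_1,\qquad g_{n+2}=M+\tfrac12-\sigma_2-\cdots-\sigma_n.
\]
Let $P=\{1,n+1\}$ and $Q=\{2,\ldots,n,n+2\}$. The sum of the $g_i$ over each block is a constant in $[M,2M]$. Dividing by these constants gives functions $f_i$, which we claim form an $R$-frame for $R=M^{n+2}$.

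Conditions (F1) and (F4) are clear for large $M$. A nonzero $\alpha\in\cO$ has norm at least $1$ in absolute value. So if all its conjugates are $O(M)$, then $|\sigma_i(\alpha)|\ge4\eta$ for all $i$ once $M$ is large. This gives (F3). For (F2), suppose $f_i(\mu)\ge-1/R$ for all $i$. Then $g_i(\mu)>-\eta$ for all $i$, so $0<\sigma_i(\mu)\le2M$. Apply the norm bound to
\[
\mu,\qquad2M+1-2\mu,\qquad\text{and}\qquad2M+1-2\Tr(\mu)+2\mu.
\]
The last two are nonzero, being congruent to $1$ modulo $2\cO$, and $\sigma_1$ sends them to $2g_{n+1}(\mu)$ and $2g_{n+2}(\mu)$. We obtain $g_i(\mu)\ge2\eta$ for all $i$, which proves (F2).

Let $\upsilon$ be a totally positive unit whose conjugates are at most $M/n$. Its conjugates are then at least $\eta$, so $\upsilon\in\Pi$. Every $\mu\in\Pi$ is totally positive, so the inequality of arithmetic and geometric means gives $\Tr(\mu/\upsilon)\ge n$, with equality only for $\mu=\upsilon$. Hence $\upsilon$ is a vertex of $\conv(\Pi)$. By Dirichlet's unit theorem, the vectors $(\log\sigma_i(\upsilon))_i$ of totally positive units form a lattice of rank $n-1$ in the hyperplane of coordinate sum zero. So $\conv(\Pi)$ has at least a constant times $(\log M)^{n-1}$ vertices. Given a large $m$, apply Theorem~\ref{t:realize} with $M=\lfloor m^{1/(c(n+2))}\rfloor$.
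\end{proof}

\begin{cor}\label{c:toric}
For each $k\ge4$ and all large $m$, there is a numerical semigroup with multiplicity $m$ and $k+1$ minimal generators whose toric ideal has a Gr\"obner cone with at least $c_k(\log m)^{k-3}$ facets.
\end{cor}

\begin{proof}
Let $C(\Gamma)$ be a chamber from Theorem~\ref{t:lower}. Choose an integer point $w$ in its interior with $w_i>m$ and $w_i\equiv p_i\bmod m$. Since each $e_i$ is the only $w$-minimal vector in its coset, $m,w_1,\ldots,w_k$ minimally generate a numerical semigroup. Its lattice of relations is $\{(-w\cdot\ell/m,\ell):\ell\in L\}$. Among the non-negative vectors equivalent to $(u_0,u)$, the weight $(0,w)$ is minimized only by
\[
\big(u_0+w\cdot(u-\nu(u))/m,\ \nu(u)\big).
\]
So the Gr\"obner cone containing $(0,w)$ is dual to a linearly isomorphic copy of $K(\Gamma)$, and it has as many facets as $C(\Gamma)$.
\end{proof}

\subsection{Faces of the Kunz cone}

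By Example~\ref{e:frame}, the cone over an octahedron is a chamber with four atoms. To obtain arbitrary cones, we allow more atoms and pass to faces of chambers. The \emph{pyramid} over $\Pi\subseteq\ZZ^n$ is the set $(\Pi\times\{0\})\cup\{(0,1)\}\subseteq\ZZ^{n+1}$.

\begin{lemma}\label{l:pyramid}
If $\Pi$ is the set of lattice points of a polytope, then some iterated pyramid over $\Pi$ is the set of lattice points of a full dimensional simplex.
\end{lemma}

\begin{proof}
Write $\Pi$ as the set of lattice points in a full dimensional simplex $\Sigma$ that satisfy affine inequalities $g_1,\ldots,g_q\ge0$. It suffices to describe the pyramid over $\Pi$ in the same way with $q-1$ inequalities. Consider the simplicial cone $\{(tx,1-t):x\in\Sigma,\ t\ge0\}$, and let $g_i'(x,x_{n+1})=g_i(x)+Mx_{n+1}$. For large $M$, each $g_i'$ is positive at the apex $(0,1)$, and $g_q'$ is negative on the slice $x_{n+1}=-1$. So $g_q'\ge0$ cuts from this cone a simplex lying in $-1<x_{n+1}\le1$. Its lattice points satisfying $g_1',\ldots,g_{q-1}'\ge0$ form the pyramid over $\Pi$.
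\end{proof}

\begin{thm}\label{t:universal}
Every pointed rational polyhedral cone is linearly isomorphic to a face of $\cC_m$ for all sufficiently large $m$.
\end{thm}

\begin{proof}
Recording the values of its defining inequalities identifies the given cone with
\[
C=\{x\in\RR_{\ge0}^r:\rho_1\cdot x=\cdots=\rho_q\cdot x=0\}
\]
for some $r\ge1$ and primitive integer vectors $\rho_a$. Let $\rho_0=(1,\ldots,1)$, and let $\Pi_0\subseteq\ZZ^r\times\ZZ^{q+1}$ consist of
\[
(0,0),\qquad(e_i,0)\ \text{ for }1\le i\le r,\qquad(0,e_a)\text{ and }(\rho_a,e_a)\ \text{ for }0\le a\le q.
\]
This set is affinely spanning. It contains every lattice point of its convex hull, since it projects to the vertices of a standard simplex, and each fiber is a standard simplex or a primitive segment. Let $\Pi_1$ be an iterated pyramid over $\Pi_0$ as in Lemma~\ref{l:pyramid}, and let $\Pi=\Pi_1\times\{0,1\}$. Then $\Pi$ is the set of lattice points in a product of two simplices. By Example~\ref{e:frame}, Theorem~\ref{t:realize}, and Lemma~\ref{l:kunz}, $C_\Pi$ is linearly isomorphic to a face of $\cC_m$ for all large $m$.

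The set $\Pi$ contains the origin, every coordinate vector, and a copy of $\Pi_0$. Consider the face of $C_\Pi$ on which $\psi$ vanishes at the origin, at all coordinate vectors but the first $r$, and at $(\rho_a,e_a)$ for $a\ge1$, and on which $\psi(\rho_0,e_0)=\tau$. On this face, $\psi$ is the dot product of the first $r$ coordinates with some $x\in\RR^r$, and the constraints read
\[
0\le x_i\le\tau,\qquad\tau=x_1+\cdots+x_r,\qquad\text{and}\qquad\rho_1\cdot x=\cdots=\rho_q\cdot x=0.
\]
This face is linearly isomorphic to $C$.
\end{proof}

\subsection{An upper bound}

We close by showing that $\phi_k(m)$ grows no faster than a power of $\log m$. The argument is an application of Kannan's method for parametric integer programs~\cite{kannan}. We use three known results, in each of which the dimension $d$ and the number of inequalities are fixed.
\begin{enumerate}[(I)]
\item A rational polytope in $\RR^d$ with no integer point has lattice width bounded in terms of $d$ (the flatness theorem; see~\cite[Section~2]{es}).
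\item Let $H$ be an integer matrix for which the polyhedra $P_b=\{y\in\RR^d:Hy\le b\}$ are bounded. In polynomial time, one can list primitive vectors $\xi_i\in\ZZ^d$ and rational linear forms $\alpha_i,\alpha_i'$ with the following property. Whenever $P_b\ne\emptyset$, we have $\alpha_i(b)\le\xi_i\cdot y\le\alpha_i'(b)$ on $P_b$ for all $i$, and $\min_i(\alpha_i'(b)-\alpha_i(b))$ is the lattice width of $P_b$~\cite[Section~3]{es}.
\item The number of vertices of the integer hull of a rational polyhedron is polynomial in the bit size of its inequalities~\cite{chkm}.
\end{enumerate}

\begin{thm}\label{t:upper}
For each $k$, there is a constant $c_k'$ such that for every lattice $L\subseteq\ZZ^k$ of sufficiently large index $m$, each cone $C(\Gamma)$ has at most $(\log m)^{c_k'}$ facets.
\end{thm}

\begin{proof}
Call a quantity \emph{small} if it is at most $(\log m)^{O(1)}$. Call a set of integer vectors \emph{tame} if it is a union of a small number of coordinate projections of sets $\Sigma\cap\ZZ^{O(1)}$, where each polyhedron $\Sigma$ is given by $O(1)$ inequalities of small bit size. Tameness is preserved by projections, by intersections of $O(1)$ sets, and by preimages under integer affine maps of small bit size.

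We claim that if $H$ is as in~(II), with $O(1)$ entries of small bit size, then the set of integer vectors $b$ with $P_b\cap\ZZ^d=\emptyset$ is tame. We induct on $d$, the case $d=0$ being clear. By the Farkas lemma, the set of $b$ with $P_b=\emptyset$ is tame. By~(I) and~(II), there is an integer $W=O(1)$ such that a nonempty $P_b$ has no integer point if and only if, for some $i$ and some $t\in\ZZ$,
\[
t\le\alpha_i(b),\qquad\alpha_i'(b)\le t+W,
\]
and none of the slices $\xi_i\cdot y=t,\ldots,t+W$ of $P_b$ has an integer point. After a unimodular change of variables of small bit size, each slice is a system of the same kind in $d-1$ variables, with right hand side affine in $(b,t)$. The claim follows by induction.

Now write $L=B\ZZ^k$ with the entries of $B$ at most $m$ in absolute value. Betti vectors obey the same bound, so $C(\Gamma)$ has an integer interior point $w$ with entries at most $m^{O(1)}$. A vector $u\in\ZZ_{\ge0}^k$ lies in $\Gamma$ if and only if the system $-By\le u$, $w\cdot By\le-1$ has no integer solution. Hence $\Gamma$ is tame, and so is
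\[
\mathcal D=\{\ell\in L:\|\ell\|\le m\text{ and }\ell+u\ge0\text{ for some }u\in\Gamma\}.
\]
This finite set lies in $K(\Gamma)$ and contains every Betti vector, so it generates $K(\Gamma)$. In a tame description of $\mathcal D$, we may take each $\Sigma$ to be pointed by writing the projected variables as differences of non-negative ones. Every vertex of $\conv(\mathcal D)$ is then the image of a vertex of the integer hull of some $\Sigma$. By~(III), the number of these is small.
\end{proof}

The exponent $c_k'$ produced by this proof is much larger than $k-3$. On the other hand, $k-3$ is correct for $k=3$, and it is the largest exponent possible for the number of vertices of the integer hull of a $(k-2)$-dimensional polytope with boundedly many facets~\cite{chkm}. This suggests the first question below. The second concerns the case of rank~3 with a fixed number of variables, which our results leave open.

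\begin{question}
Is $\phi_k(m)=O((\log m)^{k-3})$ for every $k\ge4$?
\end{question}

\begin{question}
Do the Gr\"obner cones of toric ideals of $4$-generated numerical semigroups have boundedly many facets? Five facets can occur~\cite{hm}.
\end{question}

\end{document}
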